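\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\coker}{Coker}
\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ZZ}{\mathbb Z}
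\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bT}{\mathbf T}
\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Indecomposable summands of syzygies over Golod rings]
{Indecomposable summands of the syzygies of the residue field over Golod rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be a Golod ring of embedding dimension $e$, and let
$X\subset\PP^{e-1}$ be the scheme cut out by the quadratic equations of $R$.
We give a direct sum recursion for the syzygies of $k$ that starts at step
$\dim X+2$, and show that no such recursion starts earlier. When $R$ is Henselian
we prove that the syzygies of $k$ have exactly $1+\rank G_0(X)$ non-isomorphic
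indecomposable summands, and that this number is at most $e+1$. For these rings,
in particular for all complete and all Artinian ones, this proves a conjecture of
Cuong, Dao, Eisenbud, Kobayashi, Polini and Ulrich.
\end{abstract}
\maketitle

\section{Introduction}

The minimal free resolution of the residue field of a singular local ring never
ends, but it may still be assembled from finitely many modules. In this paper we
determine how many modules are needed over a Golod ring, and at which step the
resolution begins to repeat itself.

Let $(R,\m,k)$ be a Noetherian local ring of embedding dimension $e\ge1$, let $K$
be the Koszul complex of a minimal generating set of $\m$, and put
$h_j=\dim_kH_j(K)$. The ring $R$ is \emph{Golod} if the Betti numbers $\beta_i$ of
$k$ satisfy
\begin{equation}\label{golod}
\sum_{i\ge0}\beta_it^i=\frac{(1+t)^e}{1-\sum_{j=1}^eh_jt^{j+1}}\,.
\end{equation}
Examples include hypersurfaces, Cohen--Macaulay rings of minimal multiplicity, and
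rings of codepth $2$ other than complete intersections; see \cite[\S5]{Av}.

Cuong, Dao, Eisenbud, Kobayashi, Polini and Ulrich \cite[Theorem 1.1]{CDEKPU}
discovered that \eqref{golod} comes from isomorphisms of modules: if $R$ is Golod,
then
\begin{equation}\label{old}
\syz^R_i(k)\cong\bigoplus_{j=1}^{e}\syz^R_{i-j-1}(k)^{h_j}\qquad\text{for } i>e.
\end{equation}
For $e\le2$ they decomposed all the syzygies into indecomposables, and they
conjectured that $e+1$ indecomposable modules suffice in general
\cite[Conjecture 1.5]{CDEKPU}.\footnote{The conjecture is printed with ``embedding
codimension $e$''. We take $e$ to be the embedding dimension, as in the rest of
that paper. The ring $k[[x,y]]/(xy)$ has codimension $1$ and needs three modules.}
Cuong and Kobayashi \cite{CK} later showed that \eqref{old} characterizes Golod
rings. Summands isomorphic to $k$ are studied in \cite{DE,DM}, and Kobayashi and
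Mifune \cite{KM} use splittings of Koszul complexes to prove that Golod rings are
uniformly dominant.

We will show that both the recursion and the number of indecomposables are
governed by the quadratic equations of $R$. Let $P=\Sym_k(\m/\m^2)$, let
$Q\subset P$ be the ideal generated by the kernel of $P_2\to\m^2/\m^3$, and set
\[
A=P/Q,\qquad d=\dim A,\qquad X=\Proj A\subset\PP^{e-1}_k .
\]
Thus $\dim R\le d\le e$, and $d=e$ only if $Q=0$. Our first result replaces $e$ by
$d$ in \eqref{old}, and says that this is optimal for every Golod ring.

\begin{thm}\label{recursion}
Let $(R,\m,k)$ be a Golod local ring. There are non-negative integers
$a_1,\dots,a_{d+1}$ such that
\begin{equation}\label{factor}
1-\sum_{j=1}^eh_jt^{j+1}=(1+t)^{e-d}\Bigl(1-\sum_{j=1}^{d+1}a_jt^j\Bigr),
\end{equation}
and for every $i>d$,
\[
\syz^R_i(k)\cong\bigoplus_{j=1}^{d+1}\syz^R_{i-j}(k)^{a_j}.
\]
There is no relation among the earlier syzygies: if
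$\bigoplus_{i=0}^d\syz_i^R(k)^{b_i}\cong\bigoplus_{i=0}^d\syz_i^R(k)^{b'_i}$, then
$b_i=b_i'$ for all $i$.
\end{thm}

To count indecomposables we assume that $R$ is Henselian, for instance complete or
Artinian, so that the Krull--Schmidt theorem holds. Write $G_0(X)$ for the
Grothendieck group of coherent sheaves on $X$.

\begin{thm}\label{count}
Let $(R,\m,k)$ be a Henselian Golod local ring. The group $G_0(X)$ is free of
finite rank, and the number of isomorphism classes of indecomposable direct
summands of the modules $\syz_i^R(k)$, $i\ge0$, is
\[
1+\rank G_0(X).
\]
This number is at least $d+1$ and at most $e+1$.
\end{thm}

There is no restriction on the residue field or on the characteristic. The upper
bound has a geometric source: over $\overline k$, the reduced scheme of $X$ is a
linearly joined union of varieties of minimal degree (Proposition~\ref{small}).
When $k=\overline k$ this gives a closed formula for the number of
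indecomposables, and shows when it equals $e+1$ (Corollary~\ref{formula}).

When $X_\red$ is a linear space, and in particular when $R$ has no quadratic
equations, we can say more, and $R$ need not be Henselian.

\begin{cor}\label{linear}
Let $(R,\m,k)$ be a Golod local ring such that $\sqrt Q$ is generated by linear
forms. There are pairwise non-isomorphic indecomposable modules
$N_0=k,N_1,\dots,N_d$ and integers $b_{ij}\ge0$ with
\[
\syz_i^R(k)\cong N_i\oplus\bigoplus_{j<i}N_j^{\,b_{ij}}\qquad\text{for }0\le i\le d,
\]
and every syzygy of $k$ is a direct sum of copies of $N_0,\dots,N_d$.
\end{cor}

For the remaining non-Henselian rings we prove the bound $e+1$ only after
completion. The exact count can fail for such rings (Example~\ref{node}).

The proofs compute one Grothendieck group in two ways. In Sections~\ref{sec2}
and~\ref{sec3} we turn the syzygies of $k$ into truncations of the dual of
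$\Ext_R(k,k)$, and show that they form a silting object in a stable category. The
use of truncations is modeled on work of Buchweitz, Iyama and Yamaura \cite{BIY}
on commutative Gorenstein rings of dimension one. In Section~\ref{sec4} we compare
the same category with sheaves on $X$, adapting the
Bernstein--Gel'fand--Gel'fand correspondence \cite{BGG} in the form given by
Eisenbud, Fl{\o}ystad and Schreyer \cite{EFS}. The prototypes are Beilinson's
description of sheaves on projective space \cite{Be} and Kapranov's on quadrics
\cite{Ka}. Section~\ref{sec5} treats the geometry of $X$.

Completion changes neither $A$ nor the $h_j$. In Sections~\ref{sec2}--\ref{sec5}
we assume that $R$ is complete and Golod, and we write $R=S/I$ with $(S,\n)$
regular of dimension $e$ and $I\subset\n^2$. Then $Q$ is generated by
$(I+\n^3)/\n^3$. We abbreviate $\syz^R_n(k)$ to $\Omega_n$. Maps of graded modules
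have degree $0$, and $M(j)_i=M_{i+j}$.

\section{Lifting maps from $\Ext_R(-,k)$}\label{sec2}

Let $E=\Ext_R(k,k)$ and $\Lambda=\Ext_S(k,k)$, with composition as product. The
algebra $\Lambda$ is the exterior algebra of $(\n/\n^2)^*$. Restriction of scalars
$E\to\Lambda$ is bijective in degree $1$, hence surjective; let $J$ be its kernel.
For an object $Y$ of the derived category $D(R)$ we write
$\bE(Y)=\bigoplus_i\Hom_{D(R)}(Y,k[i])$, a graded left $E$-module. Because the
resolution defining $\Omega_n$ is minimal, the canonical morphism
$\delta_n\colon k\to\Omega_n[n]$ induces an isomorphism
\begin{equation}\label{trunc}
\bE(\Omega_n)(-n)\cong E^{\ge n}\subset E.
\end{equation}

\begin{thm}\label{full}
For all $m,n\ge0$, every map of graded $E$-modules $\bE(\Omega_n)\to\bE(\Omega_m)$
is induced by an $R$-linear map $\Omega_m\to\Omega_n$.
\end{thm}

The proof follows Lemma~\ref{free}. We start from the observation behind
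\eqref{old}: in Golod's minimal resolution $F$ of $k$ \cite[Theorem 5.2.2]{Av},
the Koszul complex is a subcomplex and $F/K\cong\bigoplus_{j\ge1}F[j+1]^{h_j}$;
see \cite[\S5]{CDEKPU}. So there is an exact triangle
\begin{equation}\label{triangle}
K\longrightarrow k\longrightarrow B\longrightarrow K[1],
\qquad B=\bigoplus_{j=1}^ek[j+1]^{h_j}.
\end{equation}
The next lemma is a form of familiar freeness properties of Golod rings and
modules (compare \cite{Le}).

\begin{lem}\label{free}
The ideal $J$ is free of finite rank as a left and as a right $E$-module. For
$Y=\Omega_n$, restriction of scalars induces an isomorphism
$\bE(Y)/J\bE(Y)\cong\Ext_S(Y,k)$.
\end{lem}

\begin{proof}
We have $K=R\otimes_SK^S$, where $K^S$ is the Koszul resolution of $k$ over $S$.
By adjunction $\bE(K)=\Lambda$, and $K\to k$ induces the surjection $E\to\Lambda$.
Hence \eqref{triangle} gives an exact sequence
\begin{equation}\label{ses}
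0\to\bE(B)\to E\to\Lambda\to0,
\end{equation}
and $J\cong\bE(B)$ is free of finite rank on the left.

Now take the Matlis dual $B^\vee\to k\to K^\vee$ of \eqref{triangle}. As $B^\vee$
is a finite sum of shifts of $k$, the first map is given by homogeneous elements
$w_1,\dots,w_b\in E$. The complex $K^\vee$ is obtained by applying $\Hom_S(R,-)$
to the Matlis dual of $K^S$, which is an injective resolution of $k$ over $S$.
Thus for every $R$-module $Y$ we get a long exact sequence
\[
\cdots\to\bigoplus_l\bE(Y)(-\deg w_l)\xrightarrow{(w_1,\dots,w_b)}\bE(Y)
\xrightarrow{\ \mathrm{res}\ }\Ext_S(Y,k)\to\cdots .
\]
For $Y=k$ the restriction is surjective, so $w_1,\dots,w_b$ is a basis of $J$ as a
right module. For $Y=\Omega_n$ it then follows from \eqref{trunc} that the first
map is injective. Hence the restriction is surjective, with kernel
$\sum_lw_l\bE(Y)=J\bE(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
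Put $Y=\Omega_n$ and $M=\bE(Y)$. For $Z\in D(R)$ and $i\in\ZZ$ the functor $\bE$
gives a map
\[
\theta^i_Z\colon\Hom_{D(R)}(Z,Y[i])\longrightarrow\Hom_E(M(-i),\bE(Z)).
\]

We first show that $\theta^i_K$ is bijective. By adjunction and Lemma~\ref{free},
it is the value at $Y'=Y[i]$ of the natural map
\[
\Hom_{D(S)}(k,Y')\longrightarrow\Hom_\Lambda(\Ext_S(Y',k),\Lambda).
\]
Both sides are cohomological functors of $Y'\in D(S)$, since $\Lambda$ is
self-injective. For $Y'=S[p]$ both vanish unless $p=e$, and in that case the map
is the isomorphism $\Ext^e_S(k,S)\to\Ext_S^e(k,k)=\soc\Lambda$. As $Y$ has a finite
free resolution over $S$, the assertion follows.

Next we show by induction on $i$ that $\theta_k^i$ is bijective. By
Lemma~\ref{free} and Nakayama's lemma $M$ is finitely generated, so source and
target vanish for $i\ll0$. Suppose that $\theta_k^{i'}$ is bijective for $i'<i$.
The maps $\theta^i_B$ and $\theta^i_{B[-1]}$ are direct sums of maps
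$\theta_k^{i-j-1}$ and $\theta_k^{i-j}$ with $j\ge1$, so they are bijective. By
\eqref{ses} the functor $\bE$ kills $B[-1]\to K$. Since $\theta^i_{B[-1]}$ is
injective, the map $\Hom(K,Y[i])\to\Hom(B[-1],Y[i])$ is therefore zero. So in the
commutative diagram with exact rows
\[
\begin{CD}
\Hom(B,Y[i])@>>>\Hom(k,Y[i])@>>>\Hom(K,Y[i])\\
@V{\theta^i_B}VV @V{\theta^i_k}VV @V{\theta^i_K}VV\\
\Hom_E(M(-i),\bE(B))@>>>\Hom_E(M(-i),E)@>>>\Hom_E(M(-i),\Lambda)
\end{CD}
\]
the upper right map is surjective. The lower left map is injective, and the snake
lemma shows that $\theta^i_k$ is bijective.

Finally, let $\varphi\colon M\to\bE(\Omega_m)$ be given. We have just seen that
$\bE(\delta_m)\circ\varphi(-m)=\bE(g)$ for some $g\in\Ext^m_R(k,Y)$. A cocycle
representing $g$ gives a map $f\colon\Omega_m\to Y$ with $g=f[m]\circ\delta_m$.
Since $\bE(\delta_m)$ is injective, $\bE(f)=\varphi$.
\end{proof}

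\section{The indecomposable summands}\label{sec3}

By \eqref{old} and the Krull--Schmidt theorem, the $\Omega_n$ have finitely many
indecomposable summands up to isomorphism, say $N_0=k,N_1,\dots,N_s$, and all of
them occur in $\Omega_0\oplus\dots\oplus\Omega_e$. In this section we identify $s$
with the rank of a Grothendieck group.

We begin with standard facts on graded right $\Lambda$-modules, not necessarily
finitely generated. Free and injective modules coincide, and the stable category
is triangulated. We write $\tExt^p_\Lambda(L,U)$ for the space of stable maps
$L\to U[p]$.

\begin{lem}\label{exterior}
Let $U$ be a graded $\Lambda$-module.
\begin{enumerate}
\item $U$ is the direct sum of a free module and a module $U'$ with
$U'\Lambda^e=0$, and $\tExt^0_\Lambda(k(j),U)=(\soc U')_{-j}$.
\item $U'$ is finite-dimensional if and only if
$\bigoplus_p\tExt_\Lambda^p(k(j),U)$ is finite-dimensional for every $j$.
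\end{enumerate}
\end{lem}

\begin{proof}
\noindent{\bf (a):} Choose homogeneous elements whose products with a generator of
$\Lambda^e$ form a basis of $U\Lambda^e$. They generate a free submodule, and we
take $U'$ to be a complement. Any map from a free module to $U'$ kills the socle,
which gives the formula.

\noindent{\bf (b):} In the minimal complete resolution of $k$, the $p$-th term has
socle in degree $-p$ if $p\ge0$, and in degree $e-p-1$ if $p<0$. So $k$ satisfies
the finiteness condition, and hence so does every finite-dimensional module. We
also see that $\bigoplus_p\tExt^p_\Lambda(k(-j),k(-j'))$ is spanned by the identity
if $j=j'$, and vanishes if $0<j-j'<e$.

Conversely, suppose that $U$ satisfies the condition. For $j=e,e-1,\dots,1$ in
turn, replace $U$ by the cone of the evaluation map
\[
\bigoplus_p\tExt^p_\Lambda(k(-j),U)\otimes_kk(-j)[-p]\longrightarrow U.
\]
By the previous paragraph the final object $U''$ has
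$\tExt_\Lambda^*(k(-j),U'')=0$ for $1\le j\le e$. The free module $\Lambda(-j)$ has
composition factors $k(-j),\dots,k(-j-e)$, the first and last occurring once, so
the vanishing spreads to all $j\in\ZZ$. By (a), $U''$ is free. Thus $U$ is stably
isomorphic to a finite-dimensional module. By (a) again $\soc U'$, and hence $U'$,
is finite-dimensional.
\end{proof}

Let $\cM$ be the abelian category of graded right $E$-modules in which every
element is killed by some $E^{\ge n}$. It contains the graded dual $E^*$, which is
an $E$-bimodule. For $Y\in\cM$ and a graded vector space $V$ we have
$\Hom_{\cM}(Y,V\otimes_kE^*)=\Hom_k(Y,V)$. So the injective hull of $Y$ in $\cM$ is
$\soc Y\otimes_kE^*$, and the injectives of $\cM$ are the direct sums of shifts of
$E^*$.

By Lemma~\ref{free} each $J^i$ is free of finite rank over $E$ on either side, so
$J^i/J^{i+1}$ is free of finite rank over $\Lambda$ on either side. Dualizing gives
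a filtration by sub-bimodules
\begin{equation}\label{filtration}
E^*=\bigcup_{i\ge0}(E/J^i)^*,
\end{equation}
whose successive quotients are free $\Lambda$-modules on either side.

For $Y\in\cM$ let $\rho Y=0:_YJ$. This $\Lambda$-module is the kernel of
\[
\mu_Y\colon Y\longrightarrow\bigoplus_lY(\deg w_l),\qquad
y\mapsto(yw_1,\dots,yw_b),
\]
where $w_1,\dots,w_b$ is a homogeneous basis of $J$ as a right module. Let
$\cG\subset\cM$ be the full subcategory of those $Y$ for which $\mu_Y$ is
surjective.

\begin{lem}\label{frobenius}
The category $\cG$ contains the injectives of $\cM$ and is closed under direct
sums, quotients and extensions. Moreover, for $Y\in\cG$:
\begin{enumerate}
\item $\rho$ is exact on every short exact sequence in $\cM$ that begins with $Y$.
\item If $C$ is injective, then every map $\rho C\to Y$ extends to $C$, and
$\Ext^p_{\cM}(C,Y)=0$ for $p>0$.
\item There is a surjection $C\to Y$ with $C$ injective and kernel in $\cG$.
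\item $Y\cong C\oplus Y'$ with $C$ injective and $(\rho Y')\Lambda^e=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\mu_{E^*}$ is dual to the injection $\bigoplus_lw_lE\to E$, so
$E^*\in\cG$. Closure under sums and quotients is clear. Closure under extensions
and (a) follow from the snake lemma.

\noindent{\bf (b):} By (a), every extension of a free $\Lambda$-module by $Y$
splits. By \eqref{filtration}, $C$ is the union of the submodules $C_i=0:_CJ^i$,
and $C_{i+1}/C_i$ is free over $\Lambda$. Hence a map $C_i\to Y$ extends to
$C_{i+1}$. Likewise, given an extension of $C$ by $Y$, a splitting over $C_i$
extends to a splitting over $C_{i+1}$. Passing to the union proves the first
assertion and the case $p=1$. The cosyzygies of $Y$ lie in $\cG$, which gives the
other cases.

\noindent{\bf (c):} Every free $\Lambda$-module has the form $\rho C$ with $C$
injective. Choose a surjection $\rho C\to\rho Y$ and extend it to
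$f\colon C\to Y$. Then $f(C)\in\cG$ and $\rho f(C)=\rho Y$, so $\rho(Y/f(C))=0$ by
(a). A nonzero object of $\cM$ has nonzero socle, so $f$ is surjective. By the
snake lemma, $\coker\mu_{\ker f}\cong\coker(\rho C\to\rho Y)=0$.

\noindent{\bf (d):} Write $\rho Y=\rho C\oplus U'$ as in Lemma~\ref{exterior}(a),
and extend the inclusion of $\rho C$ to $C\to Y$. This map is injective on the
socle, hence split injective, and its cokernel $Y'$ has $\rho Y'\cong U'$.
\end{proof}

Thus $\cG$ is a Frobenius exact category, whose projective objects are the
injectives of $\cM$. Its stable category $\cD$ is triangulated \cite[I.2]{Ha} and
has arbitrary direct sums. For $p>0$ we have
$\Hom_{\cD}(Y,Y'[p])=\Ext^p_{\cM}(Y,Y')$, and $\rho$ induces an exact functor from
$\cD$ to the stable category of $\Lambda$.

For a finite-dimensional $L\in\cM$, choose an injective $C\supset L$ and put
$\sigma L=C/L\in\cG$. Up to isomorphism in $\cD$ this is independent of $C$, and by
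the horseshoe lemma short exact sequences give exact triangles. By
Lemma~\ref{frobenius}(b),
\[
\Hom_{\cD}(\sigma L,Y[1])=\coker\bigl(\Hom_{\cM}(C,Y)\to\Hom_{\cM}(L,Y)\bigr).
\]
A map from $L$ to a direct sum has finitely many nonzero components, and it
extends to $C$ if and only if each of them does. So the right side commutes with
direct sums in $Y$; that is, $\sigma L$ is compact. If $LJ=0$ we may replace $C$ by
$\rho C$ on the right, again by Lemma~\ref{frobenius}(b), and we obtain
\begin{equation}\label{adjoint}
\Hom_{\cD}(\sigma L,Y[p+1])\cong\tExt_\Lambda^p(L,\rho Y)\qquad(p\in\ZZ).
\end{equation}

For a finitely generated $R$-module $N$ let $\bT N=\bE(N)^*\in\cM$, and put
$T_n=\bT\Omega_n$ and $T=T_1\oplus\dots\oplus T_e$. Dualizing \eqref{trunc} gives
\begin{equation}\label{Tn}
0\to L_n\to E^*(-n)\to T_n\to0,\qquad L_n=E^*(-n)_{>0}.
\end{equation}
So $T_n=\sigma L_n$, and the composition factors of $L_n$ are the $k(-j)$ for
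$1\le j\le n$, with multiplicities $\beta_{n-j}$. Let $\cD^f\subset\cD$ be the
thick subcategory of those $Y$ for which $\bigoplus_p\Hom_{\cD}(T,Y[p])$ is
finite-dimensional.

\begin{prop}\label{silting}
The object $T$ is compact, and the thick subcategory it generates contains every
$\sigma k(j)$. Furthermore:
\begin{enumerate}
\item $\Hom_{\cD}(T,T[p])=0$ for $p>0$.
\item If $\Hom_{\cD}(T,Y[p])=0$ for all $p$, then $Y=0$ in $\cD$.
\item $Y\in\cD^f$ if and only if $Y$ is isomorphic in $\cD$ to a module $Y'$ with
$\dim_k\rho Y'<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Compactness was shown above. Since $\beta_0=1$, the objects $T_1,\dots,T_n$
generate the same thick subcategory as $\sigma k(-1),\dots,\sigma k(-n)$. By
\eqref{adjoint} we have $\sigma\Lambda(-j)=0$ in $\cD$. Considering the composition
factors of $\Lambda(-j)$, we see that for $n=e$ this subcategory contains every
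$\sigma k(j)$. Now (b) and (c) follow from \eqref{adjoint},
Lemma~\ref{frobenius}(d) and Lemma~\ref{exterior}.

For (a), note that $T_n$ and $E^*$ are concentrated in degrees $\le0$. Hence so is
the minimal injective resolution of $T_n$. As $L_m$ lives in positive degrees,
$\Ext^p_{\cM}(L_m,T_n)=0$ for all $p\ge0$. By \eqref{Tn} and
Lemma~\ref{frobenius}(b), $\Ext_{\cM}^p(T_m,T_n)=0$ for $p>0$.
\end{proof}

For $T'$ in the thick subcategory generated by $T$ and $Y\in\cD^f$, set
\[
\langle T',Y\rangle=\sum_p(-1)^p\dim_k\Hom_{\cD}(T',Y[p]).
\]
This is additive on exact triangles in each variable.

\begin{thm}\label{basis}
The group $K_0(\cD^f)$ is free of rank $s$. It has a basis $Z_1,\dots,Z_s$ with
$\langle\bT N_j,Z_j\rangle>0$ and $\langle\bT N_i,Z_j\rangle=0$ for $0\le i\le s$,
$i\ne j$.
\end{thm}

\begin{proof}
By Theorem~\ref{full}, the functor $\bT$ is full on direct sums of the $N_i$,
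whether it takes values in $\cM$ or in $\cD$. The rings $\End_R(N_i)$ are local. So
in either category, if $\bT N_i\ne0$ then its endomorphism ring is local. If
moreover $\bT N_i\cong\bT N_j$, then lifting inverse isomorphisms gives maps
$N_i\to N_j\to N_i$ whose composite is a unit, whence $i=j$.

All $\bT N_i$ are nonzero in $\cM$, with top degree $0$. Such a module vanishes in
$\cD$ exactly when it is injective. Being indecomposable, it is then
$E^*=\bT k$, and so $i=0$. Thus $T$ is a direct sum in $\cD$ of copies of the
pairwise non-isomorphic objects $\bT N_1,\dots,\bT N_s$, which have local
endomorphism rings and all occur. The $k$-algebra $\Gamma=\End_{\cD}(T)$ is a
quotient of $\End_R(\Omega_1\oplus\dots\oplus\Omega_e)$, hence is
finite-dimensional. Its simple right modules are the tops of the $s$ projective
modules $\Hom_{\cD}(T,\bT N_j)$.

We now use a theorem of Hoshino, Kato and Miyachi \cite[Theorem 1.3]{HKM}: if a
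compact object $T$ of a triangulated category with direct sums satisfies (a) and
(b) of Proposition~\ref{silting}, then the vanishing of $\Hom(T,Y[p])$ for $p>0$,
respectively for $p<0$, defines a $t$-structure, and $\Hom(T,-)$ is an equivalence
from its heart to the category of right $\End(T)$-modules. This $t$-structure
restricts to a bounded one on $\cD^f$, whose heart is equivalent to the category of
finite-dimensional $\Gamma$-modules. So $K_0(\cD^f)$ is free on the simple objects
$Z_1,\dots,Z_s$ of the heart. Finally, $\Hom_{\cD}(\bT N_i,Z_j[p])$ is nonzero
exactly when $p=0$ and $i=j$.
\end{proof}

\section{$K_0(\cD^f)$ is $G_0(X)$}\label{sec4}

\begin{thm}\label{sheaves}
For each coherent sheaf $\cF$ on $X$ there is an object $\lambda\cF\in\cD^f$ with
\begin{equation}\label{tate}
\Hom_{\cD}(\sigma k(j),(\lambda\cF)[p+1])\cong H^{p-j}(X,\cF(j))
\qquad(j,p\in\ZZ),
\end{equation}
such that $[\cF]\mapsto[\lambda\cF]$ is an isomorphism $G_0(X)\to K_0(\cD^f)$.
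\end{thm}

The proof follows Lemma~\ref{complex}. Let $x_1,\dots,x_e$ be a basis of $\m/\m^2$
and let $\xi_1,\dots,\xi_e$ be the dual basis of $E^1$. The maps
$E^*(j)\to E^*(j')$ in $\cM$ correspond bijectively, by left multiplication, to the
elements of $E^{j'-j}$. Given a graded vector space $G$ with operators
$x_1,\dots,x_e$ of degree $1$, consider the sequence
\[
\bR(G):\quad\cdots\to G_p\otimes_kE^*(p)\xrightarrow{\ \sum x_i\otimes\xi_i\ }
G_{p+1}\otimes_kE^*(p+1)\to\cdots,
\]
in which $G_p$ is regarded as an ungraded space and sits in position $p$.

\begin{lem}\label{complex}
The sequence $\bR(G)$ is a complex if and only if the operators make $G$ an
$A$-module. If $G$ is a finitely generated $A$-module, then $H^p(\bR(G))=0$ for
$p\gg0$.
\end{lem}

\begin{proof}
The sequence $0\to\m^2\to\m\to\m/\m^2\to0$ gives an exact sequence
\[
(\m^2/\m^3)^*\longrightarrow\Ext^1_R(\m/\m^2,k)=E^1\otimes E^1\longrightarrow
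\Ext_R^1(\m,k)=E^2 .
\]
Up to sign, the first map is dual to multiplication and the second is the product
of $E$ (see also \cite{Lo}). So the tensors
$\sum_{i,j}\varphi(\xi_i\xi_j)\,x_i\otimes x_j$ with $\varphi\in(E^2)^*$ make up the
kernel of $(\m/\m^2)^{\otimes2}\to\m^2/\m^3$. This kernel defines $A$ as a quotient
of the tensor algebra. The square of the differential is
$\sum x_ix_j\otimes\xi_i\xi_j$, and the first assertion follows.

By \eqref{filtration}, $\bR(G)$ is an increasing union of subcomplexes whose
successive quotients are, as complexes of vector spaces, direct sums of copies of
$G\otimes_k\Lambda^*$. The latter is the Koszul complex of $G$. Its cohomology in
position $p$ is $\bigoplus_i\Tor_i^P(G,k)_{i+p}$, which is zero once $p$ exceeds
the regularity of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheaves}]
Write $\cF=\widetilde G$ with $G$ a finitely generated graded $A$-module. For
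$r\gg0$ the module of cycles $Z^r\bR(G)$ is a quotient of an injective, so it lies
in $\cG$, and it lies in $\cD^f$ by Proposition~\ref{silting}(c). Put
\[
\lambda\cF=(Z^r\bR(G))[-r].
\]
Up to isomorphism this is independent of $r\gg0$, and hence of $G$. A short exact
sequence of sheaves gives a short exact sequence of complexes $\bR(-)$ in high
positions, and so, by Lemma~\ref{complex}, one of their cycles. Thus $\lambda$
induces a homomorphism $G_0(X)\to K_0(\cD^f)$.

The complex $\rho\bR(G)=G\otimes_k\Lambda^*$ agrees in high positions with a unique
minimal exact doubly infinite complex of free $\Lambda$-modules, the Tate
resolution of $\cF$. By \cite[Theorem 4.1]{EFS}, its $p$-th term is
$\bigoplus_jH^{p-j}(\cF(j))\otimes_k\Lambda^*(j)$. By minimality,
$\tExt^p_\Lambda(k(j),\rho\lambda\cF)$ is the degree $-j$ part of the socle of this
term. Now \eqref{adjoint} gives \eqref{tate}.

To construct an inverse, take $Y\in\cG$ with $\dim_k\rho Y<\infty$, and set
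\[
G^q=\bigoplus_j\Ext_\Lambda^{j+q}(k(j),\rho Y).
\]
This is a module, graded by $j$, over $\bigoplus_j\Ext^j_\Lambda(k(j),k)=P$. By
induction on the length of the $\Lambda$-module $\rho Y$, the sum $\bigoplus_qG^q$
is finitely generated over $P$. In particular almost all $G^q$ vanish.

Let $C$ be the minimal injective resolution of $Y$ in $\cM$. By
Lemma~\ref{frobenius}(a), $\rho C$ is the minimal injective resolution of $\rho Y$
over $\Lambda$. Comparing socles, we find
\[
C^p=\bigoplus_qG^q_{p-q}\otimes_kE^*(p-q).
\]
The component of the differential from the summand with index $q$ to the one with
index $q'$ has entries in $E^{1+q-q'}$. By minimality it vanishes for $q'>q$. So the
summands with index $\le q$ form a subcomplex, and we get a finite filtration of
$C$ whose successive quotients have differentials with entries in $E^1=\Lambda^1$.

These linear entries describe the action of $P$ on $G^q$. Indeed, the Yoneda
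product of $z\in G^q_j$ with $x\in P_1=(\Lambda^1)^*$ is, up to a sign depending
only on the degrees, the image of $z\otimes x$ under the differential of $\rho C$.
Hence the $q$-th quotient is isomorphic to $\bR(G^q)[-q]$. By Lemma~\ref{complex},
$G^q$ is an $A$-module, and we may define
\[
\kappa(Y)=\sum_q(-1)^q[\widetilde{G^q}]\in G_0(X).
\]

In high degrees $G^q$ is the value at $Y[q]$ of the cohomological functor
$\bigoplus_j\tExt^j_\Lambda(k(j),\rho(-))$ from $\cD$ to graded $P$-modules. So
$\kappa$ is additive on exact triangles, and by Proposition~\ref{silting}(c) it
defines a homomorphism $K_0(\cD^f)\to G_0(X)$.

For $r\gg0$ the minimal injective resolution of $Z^r\bR(G)$ is $\bR(G)^{\ge r}[r]$.
Therefore $\kappa(Z^r\bR(G))=(-1)^r[\widetilde G]$, and $\kappa\lambda$ is the
identity. Conversely, the quotients in the filtration of $C$ are exact in high
positions. So for $r\gg0$ the module $Z^rC\cong Y[r]$ has a finite filtration with
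quotients $Z^{r-q}\bR(G^q)$, and
\[
[Y]=(-1)^r\sum_q[Z^{r-q}\bR(G^q)]=\sum_q(-1)^q[\lambda\widetilde{G^q}]
=\lambda\kappa(Y).\qedhere
\]
\end{proof}

From \eqref{Tn} and \eqref{tate} we obtain:

\begin{cor}\label{pairing}
For every coherent sheaf $\cF$ on $X$ and every $n\ge0$,
\[
\langle T_n,\lambda\cF\rangle=\sum_{j=1}^n(-1)^{j-1}\beta_{n-j}\,\chi(\cF(-j)).
\]
\end{cor}

\section{The quadrics of a Golod ring}\label{sec5}

In this section we use only one consequence of the Golod property: products of
elements of positive degree vanish in $H(K)=\Tor^S(R,k)$ \cite[\S5.2]{Av}.

\begin{lem}\label{leading}
There is a complex of graded free $P$-modules
\[
\bL:\quad0\to P(-e-1)^{h_e}\to\dots\to P(-3)^{h_2}\to P(-2)^{h_1}\to P
\]
with $H_0(\bL)=A$, on which every element of $Q$ acts null-homotopically.
\end{lem}

\begin{proof}
Let $(F,\partial)$ be the minimal free resolution of $R$ over $S$, and identify $P$
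with $\bigoplus\n^i/\n^{i+1}$. Replace the entries of $\partial_1$ by their classes
in $\n^2/\n^3$, and those of $\partial_i$, $i\ge2$, by their classes in $\n/\n^2$.
This gives a complex $\bL$ with $H_0(\bL)=A$.

Choose a chain map $\pi\colon F\otimes_SF\to F$ that lifts the multiplication of
$R$ and is the identity on $F_0\otimes F$. Given $f\in I$, choose $z\in F_1$ with
$\partial z=f$ and put $\tau=\pi(z\otimes-)$. Then $\partial\tau+\tau\partial=f$.
The map $\tau\otimes k$ is multiplication by the class of $z$ on $\Tor^S(R,k)$, so
$\tau(F_i)\subset\n F_{i+1}$ for $i\ge1$. Replace the entries of $\tau|_{F_0}$ by
their classes in $k$, and those of $\tau|_{F_i}$, $i\ge1$, by their classes in
$\n/\n^2$. Reading $\partial\tau+\tau\partial=f$ modulo $\n^3$, we obtain a homotopy
on $\bL$ for the class of $f$ in $P_2$. These classes generate $Q$.
\end{proof}

\begin{prop}\label{positive}
There are integers $a_1,\dots,a_{d+1}\ge0$ satisfying \eqref{factor}.
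\end{prop}

\begin{proof}
Extend scalars in $\bL$ to $\overline k$, and factor out $d$ linear forms that are
a system of parameters of $A\otimes_k\overline k$. We get a complex $\bL'$ over a
polynomial ring in $c=e-d$ variables, whose homology has finite length by
Lemma~\ref{leading}. Let $H^c_+$ denote local cohomology at the irrelevant ideal.
The two spectral sequences of local cohomology give
$H_j(\bL')\cong H_{j+c}(H^c_+(\bL'))$. Since $\bL'_{j+c}$ is generated in degrees
$\le j+c+1$, the module $H_j(\bL')$ vanishes in degrees $>j+1$.

Thus $H_j(\bL')$ is concentrated in degree $j+1$, except that $H_0(\bL')$ also has
a one-dimensional part of degree $0$. Put $a_{j+1}=\dim H_j(\bL')_{j+1}$. Comparing
Hilbert series gives
\[
\frac{1+\sum_{j\ge1}(-1)^jh_jt^{j+1}}{(1-t)^c}=1+\sum_{j\ge0}(-1)^ja_{j+1}t^{j+1}.
\]
The left side has degree at most $d+1$. Now replace $t$ by $-t$.
\end{proof}

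Over an algebraically closed field, a projective scheme is \emph{small} if each of
its finite linear sections imposes independent conditions on linear forms. A
sequence of varieties $V_1,\dots,V_m$ is \emph{linearly joined} if
\[
(V_1\cup\dots\cup V_{i-1})\cap V_i=\spn(V_1\cup\dots\cup V_{i-1})\cap\spn(V_i)
\qquad\text{for }1<i\le m.
\]
Eisenbud, Green, Hulek and Popescu \cite[Theorem 0.4]{EGHP} proved that a reduced
projective scheme is small if and only if it is the union of a linearly joined
sequence of varieties, each of minimal degree in its span.

\begin{prop}\label{small}
The scheme $X_{\overline k}$ and its reduced scheme are small.
\end{prop}

\begin{proof}
We use a diagram chase as in \cite{GLP}. Let $\Pi$ be a linear space such that
$W=X_{\overline k}\cap\Pi$ is finite. Sheafifying $\bL$ and restricting to $\Pi$
gives a complex with terms $\mathcal E_0=\cO_\Pi$ and
$\mathcal E_j=\cO_\Pi(-j-1)^{h_j}$ for $j\ge1$. By Lemma~\ref{leading} it is exact
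off $W$. Let $\mathcal Z_j$ and $\mathcal B_j$ be the kernel and the image of
$\mathcal E_j\to\mathcal E_{j-1}$, so that $\mathcal B_1$ is the ideal sheaf of
$W$. For $j\ge1$ we have $H^j(\mathcal E_j(1))=0$, and
$\mathcal Z_j/\mathcal B_{j+1}$ has finite support. Therefore
\[
H^j(\mathcal B_j(1))\hookrightarrow H^{j+1}(\mathcal Z_j(1))\cong
H^{j+1}(\mathcal B_{j+1}(1)).
\]
As $\mathcal B_{e+1}=0$, we conclude that $H^1(\mathcal B_1(1))=0$. So $W$ imposes
independent conditions on linear forms. So do its subschemes, which gives the
assertion for the reduced scheme.
\end{proof}

By the theorem of Del Pezzo and Bertini \cite[Theorem 0.1]{EGHP}, a variety $V$ of
minimal degree is obtained, by taking cones zero or more times, from a smooth
variety $V_0$ in the following list. We attach to it the number
\[
\delta(V)=\begin{cases}
0&\text{if $V_0$ is a linear space or a quadric of even dimension},\\
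1&\text{if $V_0$ is a quadric of odd dimension},\\
\deg V_0-\dim V_0&\text{if $V_0$ is a smooth rational normal scroll},\\
3&\text{if $V_0$ is the Veronese surface in $\PP^5$}.
\end{cases}
\]
Here a smooth scroll is the image of $\PP(\bigoplus_{i}\cO_{\PP^1}(c_i))$ with all
$c_i\ge1$, and has degree $\sum c_i$. So $\delta(V)\ge0$ in all cases. For a reduced
projective scheme $V$ put $v(V)=1+\dim\spn(V)$, with $v(\emptyset)=0$.

\begin{prop}\label{rank}
If $k$ is algebraically closed, then
\[
\rank G_0(X)=v(X_\red)-\sum_V\delta(V),
\]
where $V$ runs over the irreducible components of $X_\red$. For every field $k$ we
have $\rank G_0(X)\le e$.
\end{prop}

\begin{proof}
We use d\'evissage, localization and homotopy invariance \cite[\S7]{Qu}. Suppose
that $k=\overline k$. We first check that $\rank G_0(V)=v(V)-\delta(V)$ for $V$ of
minimal degree. Each $V_0$ in the list is paved by affine spaces, so the rank is the
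number of cells. This number is $v(V_0)$ for linear spaces and even-dimensional
quadrics, $v(V_0)-1$ for odd-dimensional quadrics, and $3$ for the Veronese surface.
For a scroll it is $2\dim V_0$, while $v(V_0)=\deg V_0+\dim V_0$. If $V$ is the cone
over $V'$ with a point as vertex, then the complement of the vertex is a line bundle
over $V'$. This gives an exact sequence $\ZZ\to G_0(V)\to G_0(V')\to0$, whose first
map is split by $\chi$. So the rank and $v$ both increase by one.

By Proposition~\ref{small}, $X_\red$ is the union of a linearly joined sequence
$V_1,\dots,V_m$ of such varieties. Put $X_i=V_1\cup\dots\cup V_i$, and let $\Pi_i$ be
the linear space $X_{i-1}\cap V_i$. Localization gives the Mayer--Vietoris sequence
\[
G_0(\Pi_i)\to G_0(X_{i-1})\oplus G_0(V_i)\to G_0(X_i)\to0 .
\]
The first map is injective because $G_0(\Pi_i)\to G_0(\PP^{e-1})$ is. As
$v(X_i)=v(X_{i-1})+v(V_i)-v(\Pi_i)$, induction gives
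$\rank G_0(X)=v(X_\red)-\sum_i\delta(V_i)$.

To replace this by a sum over the components, it suffices to see that $V_i$ is
linear if $V_i\subset V_j$ for some $j\ne i$. Take the least such $j$. If $j<i$, then
$V_i=\Pi_i$. If $j>i$, then $V_i\subset\Pi_j\subset V_l$ for some $l<j$, so $l=i$ and
$V_i=\Pi_j$.

For arbitrary $k$, an element of the kernel of $G_0(X)\to G_0(X_{\overline k})$ dies
over a finite extension $k'$. Pushing forward shows that it is killed by $[k':k]$.
Hence $\rank G_0(X)\le\rank G_0(X_{\overline k})\le e$.
\end{proof}

\section{Proofs of Theorems \ref{recursion} and \ref{count} and applications}

We no longer assume that $R$ is complete. Recall that for finitely generated
modules over a local ring, $M$ is isomorphic to $N$, or to a direct summand of $N$,
if and only if the same holds for the completions \cite[Corollary 1.15]{LW}.

\begin{proof}[Proof of Theorem~\ref{recursion}]
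We may pass to the completion. Proposition~\ref{positive} provides the $a_j$. With
$a(t)=1-\sum a_jt^j$, equation \eqref{golod} becomes
\begin{equation}\label{reduced}
a(t)\sum_{n\ge0}\beta_nt^n=(1+t)^d.
\end{equation}
Let $\cF$ be a coherent sheaf on $X$. Since $\chi(\cF(-j))$ is a polynomial in $j$
of degree less than $d$, there is a polynomial $u(t)$ of degree at most $d$ with
\[
\sum_{j\ge1}(-1)^{j-1}\chi(\cF(-j))\,t^j=\frac{u(t)}{(1+t)^d}\,.
\]
Corollary~\ref{pairing} and \eqref{reduced} now give
\begin{equation}\label{series}
a(t)\sum_{n\ge0}\langle T_n,\lambda\cF\rangle t^n=u(t).
\end{equation}

Fix $i>d$ and put $M=\bigoplus_{j=1}^{d+1}\Omega_{i-j}^{a_j}$. The coefficient of
$t^i$ in \eqref{series} shows that
$\langle\bT\Omega_i,\lambda\cF\rangle=\langle\bT M,\lambda\cF\rangle$ for all $\cF$.
By Theorem~\ref{sheaves} the classes of the $\lambda\cF$ generate $K_0(\cD^f)$, so
the same equality holds with $Z_j$ in place of $\lambda\cF$. By
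Theorem~\ref{basis}, each of $N_1,\dots,N_s$ has the same multiplicity in $\Omega_i$
as in $M$. By \eqref{reduced} the two modules have the same number of generators, so
the multiplicities of $N_0=k$ agree as well. Thus $\Omega_i\cong M$.

For the last assertion, suppose that $b_i\ne b_i'$ for some $i$, and let $n\le d$ be
the largest such index. Counting generators shows that $n\ge1$. By
Corollary~\ref{pairing}, the values at $-1,\dots,-n$ of the Hilbert polynomials of
all coherent sheaves on $X$ satisfy one fixed linear relation, whose last
coefficient is $\pm(b_n-b_n')$. But $X$ has closed subschemes of each dimension
$0,\dots,d-1$, so these polynomials span all rational polynomials of degree less
than $d$. Since $n\le d$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Over a Henselian ring a finitely generated indecomposable module has a local
endomorphism ring \cite[Theorem 1.8]{LW}, and so does its completion. Hence we may
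assume that $R$ is complete. Theorems~\ref{basis} and~\ref{sheaves} give
$G_0(X)\cong\ZZ^s$, where $s+1$ is the number of indecomposables. The last assertion
of Theorem~\ref{recursion} gives $s\ge d$, and Proposition~\ref{rank} gives $s\le e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
If $d=0$ this is contained in Theorem~\ref{recursion}, so let $X_\red=\PP^{d-1}_k$
with $d\ge1$. Suppose first that $R$ is complete. Then $G_0(X)=G_0(\PP^{d-1})$, so
$s=d$.

For $1\le n\le d$ let $\cF=\cO_{\PP^{d-1}}(n-d)$. The sheaf $\cF(-j)$ has no
cohomology for $1\le j<n$, and $\chi(\cF(-n))=\pm1$. By Corollary~\ref{pairing},
$\langle T_n,\lambda\cF\rangle=\pm1$. By \eqref{Tn} and \eqref{tate},
$\Hom_{\cD}(T_i,(\lambda\cF)[p])=0$ for all $p$ and all $i<n$. Hence
$\langle\bT N,\lambda\cF\rangle=0$ for every summand $N$ of
$\Omega_0\oplus\dots\oplus\Omega_{n-1}$. So each of $\Omega_1,\dots,\Omega_d$ has an
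indecomposable summand that does not occur in an earlier syzygy. Since $s=d$, there
is exactly one such summand $N_n$ of $\Omega_n$ up to isomorphism. Its multiplicity
divides $\langle T_n,\lambda\cF\rangle$, and so equals $1$.

In general, apply this to $\widehat R$, and call the resulting modules $N_n'$.
Suppose that $N_j'$ is the completion of an $R$-module $N_j$ for $j<n$. Then
$\bigoplus_{j<n}N_j^{\,b_{nj}}$ is a direct summand of $\syz_n^R(k)$, because this
holds after completion. A complement $N_n$ has completion $N_n'$ by the
Krull--Schmidt theorem. The $N_n$ are indecomposable and pairwise non-isomorphic
because their completions are. Theorem~\ref{recursion} takes care of the higher
syzygies.
\end{proof}

Combining Theorem~\ref{count} with Proposition~\ref{rank} gives an explicit count.

\begin{cor}\label{formula}
Let $(R,\m,k)$ be a Henselian Golod local ring with $k$ algebraically closed. The
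syzygies of $k$ have exactly
\[
2+\dim\spn(X_\red)-\sum_V\delta(V)
\]
non-isomorphic indecomposable summands, where $V$ runs over the irreducible
components of $X_\red$ and $\dim\emptyset=-1$. This number is $e+1$ if and only if
$X_\red$ spans $\PP^{e-1}$ and each component is a linear space, a quadric of even
rank, a Segre variety $\PP^1\times\PP^n$, or a cone over such a Segre variety.\qed
\end{cor}

\begin{ex}
Let $R=k[[x_1,\dots,x_e]]/I$ be Golod, with $k$ algebraically closed and
$I\subset\n^2$ generated by monomials. Then $X_\red$ is a union of coordinate
subspaces, so the number of indecomposables is $1+\#\{i\mid x_i^2\notin I\}$. In
particular, the bound $e+1$ is attained whenever $I$ is squarefree.
\end{ex}

\begin{ex}
Let $R=S/I$ be Golod with $e=2$ and $d=1$, and let $I$ have $\nu$ minimal generators.
Then $1-\nu t^2-(\nu-1)t^3=(1+t)(1-t-(\nu-1)t^2)$, so
\[
\syz_2^R(k)\cong\m\oplus k^{\nu-1}.
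\]
For decomposable $\m$ this is in \cite[Proposition 1.2]{CDEKPU}. For complete $R$
and indecomposable $\m$, it identifies the module $N$ of
\cite[Theorem 1.3]{CDEKPU} with $\m$.
\end{ex}

\begin{ex}\label{node}
Let $R$ be the localization of $k[x,y]/(y^2-x^2-x^3)$ at the origin, where $k$ has
characteristic different from $2$. Then $X$ consists of two points, and
Theorem~\ref{recursion} gives $\syz_i^R(k)\cong\m$ for all $i\ge1$. As $R$ is a
domain, $\m$ is indecomposable. So two indecomposables occur over $R$, and three over
$\widehat R$. Thus the Henselian hypothesis cannot be dropped from the formula in
Theorem~\ref{count}.
\end{ex}

\end{document}
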